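# Saturation of orbit semigroups: a dichotomy for Edmonds' problem over finite-dimensional algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chindris and Kline proved that certain weights are saturated for modules over tame algebras, so that the associated instances of Edmonds' problem can be solved in deterministic polynomial time. We determine exactly when saturation holds. For any finite-dimensional algebra, a weight θ is saturated for all modules if and only if the θ-stable modules have bounded dimension. This is also equivalent to a bound on the dimensions of their moduli spaces, and to tameness of θ in the sense of general presentations. If these conditions fail, no fixed multiple of θ detects all semistable modules.

## 1. Introduction

### 1.1. Setting

Let $k$ be an algebraically closed field. Let $A$ be a basic finite-dimensional $k$-algebra with primitive idempotents $e_i$. Its quiver may have oriented cycles. Modules are finite-dimensional left modules unless stated otherwise.

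A *weight* is an integer vector $\theta=(\theta_i)$, viewed as an element of $K_0(\operatorname{proj}A)$. We write $\theta(M)=\sum_i\theta_i\dim e_iM$ and put
$$P^+=\bigoplus_{\theta_i>0}(Ae_i)^{\theta_i},\qquad P^-=\bigoplus_{\theta_i<0}(Ae_i)^{-\theta_i},\qquad \mathcal P(\theta)=\operatorname{Hom}_A(P^-,P^+).$$
Each $f\in\mathcal P(\theta)$ induces a linear map $W(f)\colon\operatorname{Hom}(P^+,W)\to\operatorname{Hom}(P^-,W)$. These maps form a matrix space $\mathcal B(W,\theta)$, the span of the block matrices of paths in [CK]. Define
$$\hom(\theta,W)=\min_f\dim\ker W(f),\qquad \mathcal S(W)=\{\theta:\mathcal B(W,\theta)\text{ contains an invertible map}\}.$$

*Edmonds' problem* for $(W,\theta)$ asks whether $\theta\in\mathcal S(W)$. By the first fundamental theorem for semi-invariants, $\mathcal S(W)$ is the *orbit semigroup* studied in [CK]. The weight $\theta$ is *$W$-saturated* if $n\theta\in\mathcal S(W)$ for some $n\ge1$ implies $\theta\in\mathcal S(W)$.

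A module $W$ is *$\theta$-semistable* if $\theta(W)=0$ and $\theta(W')\le0$ for all submodules $W'$. It is *$\theta$-stable* if, in addition, $W\neq0$ and the inequality is strict for $0\ne W'\ne W$. We write $\mathcal M^s_\theta(\beta)\subseteq\mathcal M^{ss}_\theta(\beta)$ for King's moduli spaces in dimension vector $\beta$.

Regard elements of $\mathcal P(\theta)$ as complexes in degrees $-1,0$. Following [DF, AI], call $\theta$ *tame* if $\operatorname{Hom}_{K^b(\operatorname{proj}A)}(f,g[1])=0$ for some $f,g\in\mathcal P(\theta)$, and *wild* otherwise. Rigid weights count as tame. The algebra is *$E$-tame* if all its weights are tame.

### 1.2. Previous results

* Chindris [Ch] proved that all orbit semigroups of a connected acyclic quiver without relations are saturated if and only if the quiver is Dynkin or Euclidean.
* Chindris and Kline [CK, Theorem 2] proved the following for acyclic $A$ over $\mathbb C$. If $A/\operatorname{Ann}W$ has tame representation type, then every weight in a certain "weight semigroup" of $W$ is $W$-saturated.
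* Fei [F, Theorem 3.6] and Asai–Iyama [AI, Theorem 4.3] proved that a tame weight is $W$-saturated for every $W$. Fei also proved the formula in (2) below. Tame algebras are $E$-tame [GLS, PY], so this contains the saturation theorem of [CK]. It is the strongest previous result that I know.
* Mousavand and Paquette [MP, Theorem B] recently proved that all moduli spaces of semistable modules are zero-dimensional if and only if all weights are rigid.

### 1.3. New results

**Theorem A.** *For every $A$ and every weight $\theta$, the following are equivalent.*

1. *$\theta$ is tame.*
2. *$\hom(\theta,W)=\max_{W'\subseteq W}\theta(W')$ for every module $W$.*
3. *$\theta$ is $W$-saturated for every module $W$.*
4. *There is an $n\ge1$ such that $n\theta\in\mathcal S(W)$ for every $\theta$-semistable $W$.*
5. *The $\theta$-stable modules have bounded dimension.*
6. *$\dim\mathcal M^s_\theta(\beta)\le1$ for all $\beta$.*
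7. *$\sup_\beta\dim\mathcal M^s_\theta(\beta)<\infty$.*

The implications (1)⇒(2)⇒(3)⇒(4) are known from [F, AI]. To my knowledge, their converses and the equivalence with (5)–(7) are new. The main points are (4)⇒(1) and (7)⇒(1).

The theorem gives the optimal form of [CK, Theorem 2].

**Corollary B.** *Let $W$ be a representation of an acyclic quiver $Q$, let $B=kQ/\operatorname{Ann}W$, and let $\theta$ be any weight.*

*(a) Suppose the moduli spaces of $\theta$-stable $B$-modules have bounded dimension. Then $\theta$ is $W$-saturated, and the maximal rank in $\mathcal B(W,\theta)$ equals its noncommutative rank. For $W$ defined over $\mathbb Q$ and $\theta$ written in unary, this rank is computable in deterministic polynomial time.*

*(b) Otherwise, for every $n$ there is a $\theta$-stable $B$-module $S$ with $\theta,2\theta,\dots,n\theta\notin\mathcal S(S)$. If $W$ is $\theta$-semistable, then $W\oplus S$ has the same annihilator as $W$, and $\theta$ is not $(W\oplus S)$-saturated.*

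Saturation is vacuous when $W$ is not semistable. Outside that case, no weaker hypothesis on $(B,\theta)$ than the one in (a) can guarantee saturation. Part (b) is not a computational hardness claim.

**Corollary C.** *(a) All orbit semigroups of $A$-modules are saturated if and only if $A$ is $E$-tame, if and only if all moduli spaces of stable $A$-modules have dimension at most one. These conditions hold for every Schur-tame algebra.*

*(b) Every positive multiple of a wild weight is wild.*

Here *Schur-tame* means that the modules of each dimension with endomorphism ring $k$ lie in finitely many one-parameter families. The example in [CK] treats one wild Schur-tame algebra, and only its Schur modules.

Derksen and Fei [DF, Question 4.7] asked whether multiples of an indecomposable wild weight remain indecomposable and wild. Indecomposability can fail [AI], and wildness was known under additional hypotheses [HY]. Part (b) proves wildness in general.

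### 1.4. Method

We tilt $\operatorname{mod}A$ at the torsion pair defined by $\theta$ and take the Serre quotient by the semistable modules. The result is a length category with finitely many simple objects. Under (7), a growth estimate shows that their endomorphism rings are $k$ or function fields of curves. From these fields we construct one presentation that has the optimal rank on every module.

## 2. Preliminaries

**Presentations.** Let $K\supseteq k$ be a field and $A_K=A\otimes_kK$. A *presentation over $K$* is a map $f\colon P'\to P$ of finitely generated projective $A_K$-modules. Its weight is $[f]=[P]-[P']$. Put $C_f=\operatorname{coker}f$ and $Z_f=\ker\nu f$, where $\nu$ is the Nakayama functor.

For an $A_K$-module $N$, let $\operatorname{Hom}(f,N)$ and $E(f,N)$ be the kernel and cokernel of $N(f)$. For an $A$-module $M$ we use the same notation, with $N=M_K$. The functor $\operatorname{Hom}(f,-)$ is left exact and $E(f,-)$ is right exact. We use the standard identities [DF]
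$$
\begin{gathered}
\operatorname{Hom}(f,N)=\operatorname{Hom}(C_f,N),\qquad E(f,N)\cong\operatorname{Hom}(N,Z_f)^*,\\
\dim\operatorname{Hom}(f,N)-\dim E(f,N)=[f](N),\qquad E(f,C_g)\cong\operatorname{Hom}_{K^b}(f,g[1]).
\end{gathered}\tag{2.1}
$$
The last space is the cokernel of the linear map $(a,b)\mapsto af+gb$. Its vanishing is therefore an open condition on $(f,g)$.

The *generic presentation* $\mathbf f$ of weight $\theta$ is the generic point of $\mathcal P(\theta)$. For any presentation $f$ of weight $\theta$, over any $K$, and any $A$-module $M$,
$$\dim\operatorname{Hom}(\mathbf f,M)=\hom(\theta,M)\le\dim_K\operatorname{Hom}(f,M).\tag{2.2}$$
Indeed, $f$ is a $K$-point of some space $\operatorname{Hom}(P^-\oplus P,P^+\oplus P)$. The rank of $M(f)$ is at most the rank at a general $k$-point. At such a point the component $P\to P$ is invertible and splits off.

**Torsion pairs.** Fix $\theta$. Let $\overline{\mathcal T}$ (resp. $\mathcal T$) consist of the modules whose nonzero quotients all have $\theta\ge0$ (resp. $\theta>0$). Let $\overline{\mathcal F}$ (resp. $\mathcal F$) consist of those whose nonzero submodules all have $\theta\le0$ (resp. $\theta<0$).

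Then $(\mathcal T,\overline{\mathcal F})$ and $(\overline{\mathcal T},\mathcal F)$ are torsion pairs [BKT]. The intersection $\mathcal W=\overline{\mathcal T}\cap\overline{\mathcal F}$ is the abelian length category of semistable modules. Its simple objects are the stable modules. Write $tM$ for the $\mathcal T$-torsion submodule of $M$.

Every module in $\overline{\mathcal T}$ is filtered by a module in $\mathcal T$ and stable modules. Likewise, every module in $\overline{\mathcal F}$ is filtered by stable modules and a module in $\mathcal F$. A nonzero map from a module in $\overline{\mathcal T}$ to a stable module is surjective, because its image has $\theta\geq0$.

**Moduli.** We use the following facts from [K]. The space $\mathcal M^{ss}(\beta)=\mathcal M_\theta^{ss}(\beta)$ is projective. It is the Proj of the ring of semi-invariants of weights $n\theta$, $n\ge0$, in which $c^f\colon M\mapsto\det M(f)$ has degree one for $f\in\mathcal P(\theta)$. Its points correspond to direct sums of stable modules, and every algebraic family of semistable modules induces a morphism to it. The open subset $\mathcal M^s(\beta)$ is the geometric quotient of the stable locus.

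Finally, by [AI, Theorem 4.3],
$$W\in\mathcal W\iff n\theta\in\mathcal S(W)\text{ for some }n\ge1.\tag{2.3}$$

## 3. Tame weights and sharp presentations

Call a presentation $f$ over $K$ *$\theta$-sharp*, or simply *sharp*, if
$$\operatorname{Hom}(f,M)=0\ \text{ for all }M\in\overline{\mathcal F},\qquad E(f,M)=0\ \text{ for all }M\in\overline{\mathcal T}.$$
Only modules defined over $k$ are tested, and $f$ need not have weight $\theta$. Direct sums and field extensions preserve sharpness.

**Proposition 3.1.** *Conditions (1) and (2) are each equivalent to the existence of a sharp presentation of weight $\theta$ over some field. If they hold, then $C_f\in\overline{\mathcal T}$ for all $f$ in a dense open subset $\mathcal U_0\subseteq\mathcal P(\theta)$.*

*Proof.* Assume (1). For $(f,g)$ in a dense open set, $E(f,C_g)=E(g,C_f)=0$. Then $E(g,-)$ vanishes on all quotients of $C_f$, so $C_f\in\overline{\mathcal T}$ by (2.1). This gives $\mathcal U_0$. Similarly, $\operatorname{Hom}(g,Z_f)=0$ gives $Z_f\in\overline{\mathcal F}$. Hence $\operatorname{Hom}(f,\mathcal F)=0$ and $E(f,\mathcal T)=0$.

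Let $S$ be stable. If both $S(f)$ and $S(g)$ were singular, there would be a surjection $C_g\to S$ and a nonzero map $S\to Z_f$. This contradicts $\operatorname{Hom}(C_g,Z_f)=0$. So $S(\mathbf f)$ is invertible. By (2.2) and the filtrations described in Section 2, $\mathbf f$ is sharp.

Next let $f$ be sharp of weight $\theta$. Then $\operatorname{Hom}(f,W)=\operatorname{Hom}(f,tW)$ has dimension $\theta(tW)$. So $\hom(\theta,W)\le\theta(tW)$ by (2.2). On the other hand, $\hom(\theta,W)\ge\hom(\theta,W')\ge\theta(W')$ for all $W'\subseteq W$. This proves (2).

Finally assume (2). Then $\mathbf f$, defined over $K=k(\mathcal P(\theta))$, is sharp. Regard $Z=Z_{\mathbf f}$ as an $A$-module, possibly of infinite dimension. For $M\in\overline{\mathcal T}$ we have $\operatorname{Hom}_A(M,Z)=E(\mathbf f,M)^*=0$. Hence every finite-dimensional $A$-submodule of $Z$ lies in $\mathcal F$.

Let $\mathbf g$ be the generic presentation over a second copy $K'$ of $K$. It acts injectively on each of these submodules. Taking their union, we see that it induces an injection
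$$\operatorname{Hom}_A(P^+,Z)\otimes_kK'\longrightarrow\operatorname{Hom}_A(P^-,Z)\otimes_kK'.$$
This map is linear over the domain $K\otimes_kK'$. Passing to the fraction field gives $\operatorname{Hom}(\mathbf g,Z_{\mathbf f})=0$ at the generic point of $\mathcal P(\theta)^2$. By (2.1), $E(f,C_g)=0$ for general $(f,g)$, which is (1). ∎

**Lemma 3.2.** *Let $\theta$ be tame, and let $\mathcal U\subseteq\mathcal U_0$ be dense and open. For every $\beta$:*

*(i) $\dim\mathcal M^s(\beta)\le1$;*

*(ii) only finitely many $S\in\mathcal M^s(\beta)$ satisfy $c^f(S)\ne0$ for all $f\in\mathcal U$.*

*Proof.* Let $\Gamma\subseteq\mathcal M^s(\beta)$ be irreducible, locally closed and of positive dimension. Let $\overline\Gamma$ be its closure in $\mathcal M^{ss}(\beta)$. Choose a point on each irreducible component of $\overline\Gamma\setminus\Gamma$. By (2), some $f\in\mathcal U$ has $c^f\ne0$ at all these points.

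The zero set of $c^f$ on the projective variety $\overline\Gamma$ has a component of dimension at least $\dim\Gamma-1$. This component is not contained in $\overline\Gamma\setminus\Gamma$, since it would then be a component of that set. So $c^f$ vanishes on a nonempty subset of $\Gamma$ of dimension at least $\dim\Gamma-1$.

A stable module $S$ with $c^f(S)=0$ is a quotient of $C_f/tC_f\in\mathcal W$, so there are finitely many such $S$. This proves (i). The set in (ii) is constructible. If it were infinite, it would contain some $\Gamma$ as above, which is impossible. ∎

## 4. A length category attached to θ

Let $\mathcal C\subseteq D^b(\operatorname{mod}A)$ consist of the complexes $X$ with $H^0X\in\overline{\mathcal F}$, $H^1X\in\mathcal T$, and no other cohomology. This is the heart of a bounded t-structure [HRS]; tilts at these torsion pairs also appear in [Br]. Thus $\mathcal C$ is abelian, $K_0(\mathcal C)=K_0(\operatorname{mod}A)$, and $\operatorname{Ext}^1_{\mathcal C}(X,Y)=\operatorname{Hom}(X,Y[1])$. Every $X\in\mathcal C$ fits into an exact sequence
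$$0\to H^0X\to X\to(H^1X)[-1]\to0.$$

A module $M$ has two cohomology objects for this t-structure, namely $\mathsf aM=(tM)[-1]$ and $\mathsf bM=M/tM$. An exact sequence of modules $0\to M'\to M\to M''\to0$ gives an exact sequence in $\mathcal C$:
$$0\to\mathsf aM'\to\mathsf aM\to\mathsf aM''\to\mathsf bM'\to\mathsf bM\to\mathsf bM''\to0.\tag{4.1}$$

The additive function
$$r(X)=-\theta([X])=\theta(H^1X)-\theta(H^0X)$$
takes nonnegative integer values on $\mathcal C$ and vanishes exactly on $\mathcal W$. Hence $\mathcal W$ is a Serre subcategory, and the quotient $\overline{\mathcal C}=\mathcal C/\mathcal W$ is a length category. We refer to [Ga] for Serre quotients and locally finite categories.

Let $L$ be a simple object of $\overline{\mathcal C}$, and let $D_L=\operatorname{End}(L)$. The multiplicity $[X:L]$ is additive on $\mathcal C$. So there is a weight $\theta_L$ with $\theta_L([X])=-[X:L]$. Each simple $A$-module lies in $\mathcal C$ or $\mathcal C[1]$, and their classes generate $K_0$. Every $L$ must therefore occur in one of finitely many objects, so there are only finitely many $L$. We have
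$$\theta_L(M)=[\mathsf aM:L]-[\mathsf bM:L],\qquad \theta=\sum_Lr(L)\,\theta_L,\qquad r(L)>0.\tag{4.2}$$

An object of $\mathcal C$ *represents* $L$ if its image in $\overline{\mathcal C}$ is isomorphic to $L$. A *line* is an object that represents some $L$ and has no nonzero subobject in $\mathcal W$. For example, for the Kronecker quiver and $\theta=(1,-1)$, we have $\mathcal C\simeq\operatorname{coh}\mathbb P^1$. The lines are then the line bundles, and $D_L=k(t)$.

We need three elementary facts.

* **(L1)** A subobject of $X$ lying in $\mathcal W$ is a submodule of $H^0X$, so there is a largest one. If $X$ represents $L$, the quotient by this subobject is a line. By induction on $r$, every object has a finite filtration whose factors are lines or lie in $\mathcal W$.
* **(L2)** A nonzero map between lines has image outside $\mathcal W$, so it becomes an isomorphism in $\overline{\mathcal C}$. It is therefore a monomorphism with cokernel in $\mathcal W$. Nonzero subobjects of lines are lines.
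* **(L3)** If $Y$ is a line, any finitely many endomorphisms of $Y$ in $\overline{\mathcal C}$ are represented by maps $X\to Y$ from one nonzero subobject $X\subseteq Y$. This follows from the definition of morphisms in a Serre quotient.

## 5. From simple objects to presentations

**Proposition 5.1.** *Suppose $K=D_L$ is $k$ or a finite field extension of $k(t)$. Then there is a sharp presentation $f_L$ over $K$ of weight $\theta_L$.*

*Proof.* **Step 1: an exact functor.** Let $J$ be the injective envelope of $L$ in the locally finite Grothendieck category $\operatorname{Ind}\overline{\mathcal C}$. It is the union of its socle series $L=J_1\subseteq J_2\subseteq\cdots$. Put $R_j=\operatorname{End}(J_j)$. Then $R_1=K$ and $\operatorname{End}(J)=\varprojlim R_j$.

The restriction $R_{j+1}\to R_j$ is surjective because $J$ is injective. An element of its kernel factors through the semisimple object $J_{j+1}/J_j$, and so has image in $J_1$. The kernel therefore has square zero.

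Every $k$-algebra map $K\to R_j$ lifts to $R_{j+1}$. This is the noncommutative smoothness of curves [CQ], whose proof we recall. If $K\ne k$, it is the function field of a smooth affine curve. The diagonal in the square of that curve is a Cartier divisor. Localizing, we find that $K$ has projective dimension at most one over $K\otimes_kK$. So the Hochschild group $HH^2(K,-)$, which contains the obstruction to lifting, vanishes.

Thus $\operatorname{End}(J)\to K$ has a $k$-algebra section. Using it, $\Phi=\operatorname{Hom}(-,J)$ becomes an exact contravariant $k$-linear functor from $\mathcal C$ to $K$-vector spaces, with
$$\dim_K\Phi(X)=[X:L].$$

**Step 2: a representing module.** By (4.1), the functor $M\mapsto\Phi(\mathsf bM)$ sends cokernels to kernels. Put $Z=\Phi(\mathsf bA)$. Right multiplication on $A$ makes $Z$ a left $A_K$-module, finite-dimensional over $K$.

Identifying elements of $M$ with maps $A\to M$ gives a natural map $\Phi(\mathsf bM)\to\operatorname{Hom}_A(M,Z)$. It is an isomorphism for free $M$, and hence for all $M$. Now apply (4.1) and $\Phi$ to a sequence $0\to M'\to P\to M\to0$ with $P$ projective. This embeds $\operatorname{Ext}^1_A(M,Z)$ in $\Phi(\mathsf aM)$. Therefore
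$$\dim_K\operatorname{Hom}_A(M,Z)=[\mathsf bM:L],\qquad \dim_K\operatorname{Ext}^1_A(M,Z)\le[\mathsf aM:L].\tag{5.1}$$

**Step 3: sharpness.** Let $0\to Z\to I^0\xrightarrow{\partial}I^1$ be a minimal injective copresentation over $A_K$. It is also a minimal injective copresentation over $A$. Indeed, injective $A_K$-modules are injective over $A$, and the socles over the two algebras agree.

Write $\partial=\nu f$ for a presentation $f$ over $K$. The $K$-dual of $M(f)$ is $\operatorname{Hom}_A(M,\partial)$. By (5.1), $\dim E(f,M)=[\mathsf bM:L]$. This is zero for $M\in\overline{\mathcal T}$, since then $\mathsf bM\in\mathcal W$.

For $M\in\overline{\mathcal F}$, we show that $\operatorname{Hom}_A(M,\partial)$ is surjective, by an argument of Auslander and Smalø [AS]. Given $\alpha\colon M\to I^1$, put $M'=\alpha^{-1}(\operatorname{im}\partial)$. Since $M'\in\overline{\mathcal F}$, (5.1) gives $\operatorname{Ext}^1_A(M',Z)=0$. So $\alpha|_{M'}$ lifts to $I^0$, and the lift extends to a map $\gamma\colon M\to I^0$.

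If $(\alpha-\partial\gamma)(x)\in\operatorname{im}\partial$, then $x\in M'$, and so $(\alpha-\partial\gamma)(x)=0$. Since $\operatorname{im}\partial$ is essential in $I^1$, it follows that $\alpha=\partial\gamma$. Thus $\operatorname{Hom}(f,M)=0$, and $f$ is sharp. In particular, $[f](M)=-[M:L]=\theta_L(M)$ for $M\in\overline{\mathcal F}$.

**Step 4: the weight.** For a simple $A$-module $S$, minimality and (5.1) give
$$[f](S)=\dim_K\operatorname{Ext}^1_A(S,Z)-\dim_K\operatorname{Hom}_A(S,Z)\le\theta_L(S).$$
Hence $\theta_L-[f]=[P]$ for a projective module $P$. This weight vanishes on $\overline{\mathcal F}$, so $\operatorname{Hom}(P,\overline{\mathcal F})=0$. The presentation $f_L=f\oplus(0\to P_K)$ is therefore sharp of weight $\theta_L$. ∎

## 6. Bounded moduli imply tameness

In this section assume (7), say $\dim\mathcal M^s(\beta)\le d$ for all $\beta$, with $d\ge0$. Write $|\beta|=\sum_i\beta_i$. The space $\mathcal M^{ss}(\beta)$ is covered by the images of finitely many direct-sum maps $\prod_j\mathcal M^s(\beta^j)\to\mathcal M^{ss}(\beta)$, each with at most $|\beta|$ factors. Hence $\dim\mathcal M^{ss}(\beta)\le d|\beta|$.

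**Lemma 6.1.** *Let $X,Y$ be lines with $H=\operatorname{Hom}(X,Y)\ne0$, and put $\beta=[Y]-[X]$. Then $\dim H\le1+d|\beta|$.*

*Proof.* By (L2), every nonzero $\varphi\in H$ has a semistable cokernel of dimension vector $\beta$. We show that these cokernels define a morphism $\mathbb P(H)\to\mathcal M^{ss}(\beta)$ with finite fibres.

Represent $X$ by a complex $X^0\to X^1$. Represent $Y$ by the canonical truncation $Y^0\to Y^1$ of an injective resolution starting in degree zero. Every element of $H$ is then represented by a chain map. Choose such representatives for a basis of $H$. The cone of the resulting tautological map on $\mathbb P(H)$ is
$$X^0\otimes\mathcal O(-1)\longrightarrow (X^1\otimes\mathcal O(-1))\oplus(Y^0\otimes\mathcal O)\longrightarrow Y^1\otimes\mathcal O.$$
Every fibre has cohomology only in the middle. So the middle cohomology $\mathcal N$ is a vector bundle of $A$-modules with fibres $\operatorname{coker}\varphi$. It defines the required morphism.

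The complex shows that $\det(e_i\mathcal N)\cong\mathcal O([X]_i)$. Thus
$$\Lambda:=\bigotimes_i\det(e_i\mathcal N)^{-\theta_i}\cong\mathcal O(r(X)),\qquad r(X)>0.$$
A semi-invariant of weight $n\theta$ gives a section of $\Lambda^n$. Suppose a fibre contained a complete curve. A semi-invariant of positive degree not vanishing at the image point would then trivialize a positive power of $\Lambda$ on that curve. This is impossible. Hence the fibres are finite, and $\dim H-1\le d|\beta|$. ∎

**Proposition 6.2.** *Under (7), each $D_L$ is $k$ or a finite field extension of $k(t)$.*

*Proof.* Suppose $t\in D_L\setminus k$. It is transcendental over $k$, since $k$ is algebraically closed. Fix a line $Y$ representing $L$. By (L3), write $t=vu^{-1}$, where $u\colon X\hookrightarrow Y$ is a subobject and $v\colon X\to Y$. Put $c=\dim_k(Y/X)$.

Define objects $Y=Y_0\subseteq Y_1\subseteq\cdots$ and maps $\iota_n\colon Y\to Y_n$ as follows. Let $\iota_0$ be the identity. Let $Y_n$ be the pushout of $u$ along $\iota_{n-1}v\colon X\to Y_{n-1}$. Then
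$$Y_n/Y_{n-1}\cong Y/X,\qquad \iota_nu=\iota_{n-1}v.$$
In $\overline{\mathcal C}$, the map $\iota_0\colon Y\to Y_n$ is an isomorphism, and $\iota_j=\iota_0t^j$ for $j\le n$. Let $Y_n'$ be the line obtained from $Y_n$ by (L1).

Let $s_1,\dots,s_m\in D_L$ be left linearly independent over $k(t)$. Represent them by maps $v_i\colon X'\to Y$ from one nonzero subobject $X'\subseteq Y$. Put $c'=\dim_k(Y/X')$. The maps
$$X'\xrightarrow{v_i}Y\xrightarrow{\iota_j}Y_n\to Y_n'\qquad(1\le i\le m,\ 0\le j\le n)$$
correspond to the elements $t^js_i$, so they are linearly independent over $k$. Also $|[Y_n']-[X']|\le c'+nc$. Lemma 6.1 gives
$$m(n+1)\le1+d(c'+nc)\qquad\text{for all }n.$$
Letting $n\to\infty$ gives $m\le dc$. Since $c$ does not depend on the $s_i$, the ring $D_L$ has finite left dimension over $k(t)$.

Right multiplication now embeds $D_L^{\mathrm{op}}$ in a matrix algebra over $k(t)$. So $D_L$ satisfies a polynomial identity. By Kaplansky's theorem it is finite-dimensional over its centre $K$. The subfield $K(t)$ is finite over $k(t)$, so $K$ has transcendence degree at most one over $k$. By Tsen's theorem, $K$ has trivial Brauer group. Hence $D_L=K$. ∎

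**Proof of (7)⇒(1).** Propositions 6.2 and 5.1 give a sharp presentation $f_L$ for every $L$. Extend them all to a common field. By (4.2), $\bigoplus_Lf_L^{\oplus r(L)}$ is sharp of weight $\theta$. Now apply Proposition 3.1. ∎

## 7. A uniform degree bound

For a presentation $g$ over $K$ and $X\in\mathcal C$, put $h_g^i(X)=\operatorname{Hom}_{D^b(A_K)}(g,X_K[i])$. The triangle $H^0X\to X\to(H^1X)[-1]$ shows that these spaces vanish unless $0\le i\le2$, and that
$$h^0_g(X)=\operatorname{Hom}(g,H^0X),\qquad h^2_g(X)=E(g,H^1X).\tag{7.1}$$

**Proof of (4)⇒(6).** Let $f$ be the generic presentation of weight $n\theta$, defined over $K$. By (4), $W(f)$ is invertible for all $W\in\mathcal W$. We modify $f$ to make it sharp.

**Step 1: the modification.** Let $p$ be the direct sum of the presentations $f_L$ with $D_L=k$. It is sharp and defined over $k$. Since $\operatorname{Hom}(C_p,\overline{\mathcal F})=0$, we have $C_p\in\mathcal T$. Hence $\operatorname{Hom}(p,p[1])=E(p,C_p)=0$.

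Working over $K$, form triangles
$$f\to f'\to p^{\oplus a}\to f[1],\qquad p^{\oplus b}\to g\to f'\to p^{\oplus b}[1],$$
whose last maps are given by bases of $\operatorname{Hom}(p,f[1])$ and $\operatorname{Hom}(f',p[1])$. Both $f'$ and $g$ are presentations. The long exact sequences give first $\operatorname{Hom}(p,f'[1])=0$, and then
$$\operatorname{Hom}(p,g[1])=0=\operatorname{Hom}(g,p[1]).\tag{7.2}$$
Moreover, $W(g)$ is invertible for all $W\in\mathcal W$, because $W(f)$ and $W(p)$ are.

The functors $h^i=h^i_g$ therefore vanish on $\mathcal W$. So $\dim h^i(X)$ depends only on the isomorphism class of $X$ in $\overline{\mathcal C}$. We show next that $h^0(L)=h^2(L)=0$ for every simple $L$.

**Step 2: $h^0(L)=0$.** Suppose not. Choose a representative $X$ of $L$ for which $M=H^0X$ has minimal dimension. By (7.1), $h^0(M)\ne0$. So the subobject $M$ of $X$ is not in $\mathcal W$, and it also represents $L$.

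We claim that $M$ is simple in $\mathcal C$. Suppose $0\to X'\to M\to X''\to0$ is exact with both ends nonzero. One end lies in $\mathcal W$, and the other represents $L$. If $X'\in\mathcal W$, then $H^0X''=M/X'$. If $X''\in\mathcal W$, then $H^0X'$ is the kernel of the nonzero module map $M\to X''$. Both cases contradict minimality, which proves the claim.

It follows that $D_L=\operatorname{End}_A(M)$. This division algebra is finite-dimensional, so it equals $k$. Thus $f_L$ is a summand of $p$.

Every nonzero submodule $M'\subseteq M$ lies in $\overline{\mathcal F}\subseteq\mathcal C$. The map $M'\to M$ is an epimorphism in $\mathcal C$, since $M$ is simple there. Hence $\theta_L(M')=-[M':L]<0$. The same inequality holds for nonzero submodules of $M_K$, because a quiver Grassmannian with a $K$-point has a $k$-point.

Since $h^0(M)\ne0$, there is a map $C_g\to M_K$ with nonzero image $I$. Then $\theta_L(I)<0$, so $E(f_L,I)\ne0$. Right exactness gives $E(f_L,C_g)\ne0$, contradicting (7.2).

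**Step 3: $h^2(L)=0$.** Suppose not. Choose a representative $X$ for which $N=H^1X$ has minimal dimension. By (7.1), $E(g,N)\ne0$. So the quotient $N[-1]$ of $X$ also represents $L$.

A nonzero map $W\to N$ with $W\in\mathcal W$ would define an extension $0\to N[-1]\to X'\to W\to0$ with $H^1X'=\operatorname{coker}(W\to N)$. This contradicts minimality. Thus $\operatorname{Ext}^1_{\mathcal C}(\mathcal W,N[-1])=0$. Also $\operatorname{Hom}(\mathcal W,N[-1])=0$ for degree reasons. By (L3), $D_L=\operatorname{End}_A(N)$. Again $D_L=k$, and $f_L$ is a summand of $p$.

Let $N'$ be a nonzero quotient module of $N$, so that $N'\in\mathcal T$. The image of $N[-1]\to N'[-1]$ in $\mathcal C$ is nonzero. It is not in $\mathcal W$, since $\operatorname{Hom}(\mathcal W,N'[-1])=0$. It therefore represents $L$, and $\theta_L(N')=[N'[-1]:L]>0$. As before, this also holds for nonzero quotients of $N_K$.

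Since $E(g,N)\ne0$, there is a map $N_K\to Z_g$ with nonzero image $I$. Then $\theta_L(I)>0$, so $\operatorname{Hom}(f_L,I)\ne0$. Hence $\operatorname{Hom}(f_L,Z_g)\ne0$. By (2.1), this space is dual to $\operatorname{Hom}(g,f_L[1])$, contradicting (7.2).

**Step 4: conclusion.** By (L1) and the long exact sequences, $h^0$ and $h^2$ vanish on all of $\mathcal C$. Thus $\operatorname{Hom}(g,\overline{\mathcal F})=0$ and $E(g,\mathcal T)=0$. Since also $E(g,\mathcal W)=0$, the presentation $g$ is $\theta$-sharp.

Its weight $\eta=n\theta+(a+b)[p]$ is a combination of all the $\theta_L$ with positive coefficients. By (4.2), $\eta$ is positive on nonzero modules in $\mathcal T$, zero on $\mathcal W$, and negative on nonzero modules in $\mathcal F$. So each of $\mathcal T,\overline{\mathcal T},\mathcal F,\overline{\mathcal F}$ is contained in the corresponding class for $\eta$. Since these classes form torsion pairs, all four inclusions are equalities.

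Hence $g$ is $\eta$-sharp of weight $\eta$, and $\eta$ is tame by Proposition 3.1. The weights $\eta$ and $\theta$ have the same semistable modules, and so the same stable modules. Lemma 3.2(i), applied to $\eta$, gives (6). ∎

## 8. Stable modules for a tame weight have bounded dimension

**Proof of (1)⇒(5).** Every stable module $S$ receives a nonzero map from $\mathsf bA=A/tA$. Filter $\mathsf bA$ as in (L1). Then $S$ receives a nonzero map from one of finitely many factors. A factor in $\mathcal W$ has finitely many stable quotients. So it suffices to fix a line $X$, representing $L$, and bound $\dim S$ when $\operatorname{Hom}(X,S)\ne0$.

**Case 1: $D_L=k$.** As in Section 7, $C_{f_L}\in\mathcal T$. So $f_L[-1]$ lies in degrees $\le0$ for the tilted t-structure. Let $\Pi\in\mathcal C$ be its zeroth cohomology object. Then $\operatorname{Hom}(\Pi,Y)=h^1_{f_L}(Y)$ for $Y\in\mathcal C$. By sharpness and (7.1), this space has dimension $[Y:L]$.

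Hence there is a nonzero map $\Pi\to X$, and its cokernel lies in $\mathcal W$. Since $\operatorname{Hom}(\Pi,S)=0$, every map $X\to S$ factors through this cokernel. This bounds $\dim S$.

**Case 2: $D_L\ne k$.** By (L3), there are lines $Y\subseteq X$ and $Y'$ with two linearly independent maps $u,v\colon Y'\to Y$. Choose such data with $c=|[Y]-[Y']|$ minimal. For $\lambda\in\mathbb P^1$, let $G_\lambda\in\mathcal W$ be the cokernel of $\lambda_0u+\lambda_1v$. It has dimension $c$.

*Claim: no stable module $S_0$ is a quotient of infinitely many $G_\lambda$.*

Otherwise, the induced pencil $\operatorname{Hom}(Y,S_0)\to\operatorname{Hom}(Y',S_0)$ is non-injective for infinitely many $\lambda$. Kronecker's normal form then gives a subspace $V\subseteq\operatorname{Hom}(Y,S_0)$ such that $V'=Vu+Vv$ has smaller dimension than $V$.

The module $S_0$ is simple in $\mathcal C$ with endomorphism ring $k$. So the evaluation maps $Y\to V^*\otimes S_0$ and $Y'\to V'^*\otimes S_0$ are epimorphisms. The maps $u,v$ restrict to maps between their kernels. These restrictions are linearly independent, because they agree with $u,v$ in $\overline{\mathcal C}$. This lowers $c$ by $(\dim V-\dim V')\dim S_0$, a contradiction. The claim is proved.

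Now suppose that $S$ is stable, $\operatorname{Hom}(X,S)\ne0$, and
$$\dim S>\max\{c,\ \dim(X/Y),\ \dim P^+\}.$$
Then $\operatorname{Hom}(X/Y,S)=0$, so $\operatorname{Hom}(Y,S)\ne0$. Also $\operatorname{Hom}(G_\lambda,S)=0$, so the pencil $\operatorname{Hom}(Y,S)\to\operatorname{Hom}(Y',S)$ is injective for every $\lambda\in\mathbb P^1$. It cannot be square, since its determinant would have a zero. Therefore
$$\operatorname{Ext}^1_A(G_\lambda,S)\ne0\qquad\text{for all }\lambda.\tag{8.1}$$

Put $\mathcal U=\{f\in\mathcal U_0:c^f(S)\ne0\}$, which is dense and open by (2). Call a stable module $S_0$ *special* if $c^f(S_0)\ne0$ for all $f\in\mathcal U$. We show by induction on $\dim G$ that every $G\in\mathcal W$ with $\operatorname{Ext}^1(G,S)\ne0$ has a special stable quotient.

If $G(f)$ is invertible for all $f\in\mathcal U$, then all stable factors of $G$ are special, and we are done. Otherwise, for some $f\in\mathcal U$ there is a nonzero map $C_f\to G$. Let $I$ be its image and $R$ its kernel. Then $I\in\overline{\mathcal T}\cap\overline{\mathcal F}=\mathcal W$. Moreover $R\in\overline{\mathcal T}$, because $\theta(R/R')=\theta(C_f/R')\ge0$ for all $R'\subseteq R$.

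Since $\dim R\le\dim P^+<\dim S$, we have $\operatorname{Hom}(R,S)=0$. Also $\operatorname{Ext}^1(C_f,S)\subseteq E(f,S)=0$. Thus $\operatorname{Ext}^1(I,S)=0$, and so $\operatorname{Ext}^1(G/I,S)\ne0$. The induction hypothesis applies to $G/I$.

By (8.1), every $G_\lambda$ has a special stable quotient. By Lemma 3.2(ii), there are only finitely many special modules of dimension at most $c$. This contradicts the claim. ∎

## 9. Completion of the proofs

**Theorem A.** Proposition 3.1 gives (1)⇔(2), and (2.3) gives (2)⇒(3)⇒(4). Section 7 gives (4)⇒(6), the implication (6)⇒(7) is trivial, and Section 6 gives (7)⇒(1). Section 8 gives (1)⇒(5). Finally, (5)⇒(7) because only finitely many dimension vectors occur. ∎

**Corollary B.** Apply Theorem A to $B$, with $\theta$ restricted to the support of $W$. This does not change $\mathcal B(W,\theta)$.

In case (a), conditions (2) and (3) hold. Let $W'\subseteq W$ maximize $\theta$. Every matrix in $\mathcal B(W,\theta)$ sends $\operatorname{Hom}(P^+,W')$ into $\operatorname{Hom}(P^-,W')$. So the noncommutative rank is at most $\dim\operatorname{Hom}(P^+,W)-\theta(W')$. By (2), the ordinary maximal rank attains this bound. The two ranks are therefore equal.

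A basis of the span of the path matrices can be found in polynomial time, by repeatedly multiplying by arrows and keeping only independent products. This gives a spanning set of $\mathcal B(W,\theta)$ of polynomial size. The noncommutative rank of a rational matrix space is computable in deterministic polynomial time [IQS].

In case (b), condition (4) fails. So some semistable $B$-module $M$ has $n!\,\theta\notin\mathcal S(M)$. The determinant of the generic presentation of weight $n!\,\theta$ is multiplicative along a composition series in $\mathcal W$. Hence some stable factor $S$ has $n!\,\theta\notin\mathcal S(S)$. Taking direct sums of presentations shows that $m\theta\notin\mathcal S(S)$ for $1\le m\le n$. If $W$ is semistable, then so is $W\oplus S$, while $\theta\notin\mathcal S(W\oplus S)$. By (2.3), $\theta$ is not $(W\oplus S)$-saturated. ∎

**Corollary C.** For (a), apply (1)⇔(3)⇔(6) to every weight. Stable modules have endomorphism ring $k$, so Schur-tame algebras satisfy (6). For (b), condition (5) is the same for $\theta$ and for its positive multiples. ∎

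## References

[AI] S. Asai, O. Iyama, *Semistable torsion classes and canonical decompositions in Grothendieck groups*, arXiv:2112.14908.

[AS] M. Auslander, S. O. Smalø, *Almost split sequences in subcategories*, J. Algebra 69 (1981).

[BKT] P. Baumann, J. Kamnitzer, P. Tingley, *Affine Mirković–Vilonen polytopes*, Publ. Math. IHÉS 120 (2014).

[Br] T. Bridgeland, *Scattering diagrams, Hall algebras and stability conditions*, Algebr. Geom. 4 (2017).

[Ch] C. Chindris, *Orbit semigroups and the representation type of quivers*, arXiv:0708.3413.

[CK] C. Chindris, D. Kline, *Edmonds' problem and the membership problem for orbit semigroups of quiver representations*, arXiv:2008.13648.

[CQ] J. Cuntz, D. Quillen, *Algebra extensions and nonsingularity*, J. Amer. Math. Soc. 8 (1995).

[DF] H. Derksen, J. Fei, *General presentations of algebras*, Adv. Math. 278 (2015).

[F] J. Fei, *Tropical F-polynomials and general presentations*, arXiv:1911.10513.

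[Ga] P. Gabriel, *Des catégories abéliennes*, Bull. Soc. Math. France 90 (1962).

[GLS] C. Geiss, D. Labardini-Fragoso, J. Schröer, *Schemes of modules over gentle algebras and laminations of surfaces*, Selecta Math. 28 (2022).

[HRS] D. Happel, I. Reiten, S. O. Smalø, *Tilting in abelian categories and quasitilted algebras*, Mem. Amer. Math. Soc. 120 (1996).

[HY] M. Haerizadeh, S. Yassemi, *The non-decreasing condition on g-vectors*, arXiv:2401.07328.

[IQS] G. Ivanyos, Y. Qiao, K. V. Subrahmanyam, *Constructive non-commutative rank computation is in deterministic polynomial time*, Comput. Complexity 27 (2018).

[K] A. D. King, *Moduli of representations of finite-dimensional algebras*, Quart. J. Math. 45 (1994).

[MP] K. Mousavand, C. Paquette, *A proof of the second brick-Brauer–Thrall conjecture for E-infinite algebras*, arXiv:2609.31417.

[PY] P.-G. Plamondon, T. Yurikusa, with an appendix by B. Keller, *Tame algebras have dense g-vector fans*, arXiv:2007.04215.
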